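\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\cw}{\curlywedge}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GO}{\operatorname{GO}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\codim}{\operatorname{codim}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Semiinvariants of Finite Groups in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A50, 20F55, 52C35}

\begin{document}

\begin{abstract}
Let $G$ be a finite group of $n\times n$ matrices over any field, $R$ its ring of invariants, and $\chi$ a multiplicative character. For complex reflection groups, Shepler proved that the module $\Omega^\chi$ of $\chi$-invariant differential forms is an exterior algebra. We show that this conclusion holds for all $\chi$ exactly when $G$ has no transvections, $R$ is polynomial, and every union of components of the discriminant is a free divisor. The main step is a converse to Solomon's theorem in every characteristic. For irreducible reflection groups we find all pairs $(G,\chi)$ for which $\Omega^\chi$ is an exterior algebra.
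\end{abstract}
\maketitle

\section{Introduction}

In 1963, L.~Solomon \cite{Sol} showed that the differential forms invariant under a finite complex reflection group make up an exterior algebra over the ring $R$ of invariant polynomials. In 1999, A.~Shepler \cite{Sh} found the same structure on the module $\Omega^\chi$ of forms that transform by a character $\chi$, after dividing the wedge product by a fixed polynomial. In 2007, J.~Hartmann and Shepler \cite{HS} asked which groups over an arbitrary field have an exterior algebra of invariant forms. They also asked whether the invariant $1$-forms of a reflection group are always free over $R$.

We give necessary and sufficient conditions for Shepler's theorem, with no assumption on the field or on the finite group $G$. Proposition~\ref{criterion} reduces the question for each $\chi$ to the freeness of the $1$-forms and to explicit conditions on the reflections. We then prove three theorems.
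\begin{itemize}
\item The invariant forms are an exterior algebra if and only if $G$ has no transvections and $R$ is polynomial. Without transvections, freeness of the invariant $1$-forms already forces $R$ to be polynomial (Theorem~\ref{converse}). This answers the first question above, and answers the second in the negative.
\item All the $\Omega^\chi$ are exterior algebras if and only if, in addition, every union of components of the discriminant is a free divisor (Theorem~\ref{all}).
\item For an irreducible reflection group, $\Omega^\chi$ is an exterior algebra if and only if $R$ is polynomial and $\chi$ is nontrivial on the pointwise stabilizer of the hyperplane of each transvection, with one family of exceptions and three single ones. They come from $\GO_4^-(q)$, from $G_{29}$ and $G_{31}$ modulo $5$, and from $G_{34}$ modulo $7$ (Theorem~\ref{irreducible}).
\end{itemize}
Only the last theorem uses the classification of modular reflection groups.

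The closest earlier result is due to Hartmann \cite{Ha}: \emph{assuming} that $R$ is polynomial, Solomon's theorem holds exactly when there are no transvections. Hartmann and Shepler \cite{HS} obtained a twisted exterior algebra when all transvection root spaces are maximal and the $1$-forms are free. D.~Hanson and Shepler \cite{HaS} recently extended this to mixed forms, and they list the cases in which freeness is known. V.~Beck \cite{Be} generalized \cite{Sh} to other representations in characteristic zero. Our Lemma~\ref{local} is a form of the localization method of A.~Broer and J.~Chuai \cite{BC}, and Lemma~\ref{hyperplane} sharpens divisibility lemmas of \cite{Sh,HS}. Theorem~\ref{converse} is a statement of Lipman--Zariski type. M.~Hochster \cite{Ho} proved that conjecture for graded rings in characteristic zero, but J.~Lipman's surface $xy=z^p$ shows that it fails for graded rings in characteristic $p$.

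\section{Notation}

Let $k$ be an algebraically closed field of characteristic $p\ge0$ (for other fields see Section~\ref{remarks}). Let $G\le\GL(V)$ be finite, with $n=\dim V\geq2$. Put $S=k[V]$, $R=S^G$, $\Omega^j=S\otimes\bigwedge^jV^*$ and $\Omega=\bigoplus_j\Omega^j$. We grade $\Omega$ by $\deg x_i=\deg dx_i=1$. For $\chi:G\to k^*$ let
\[
\Omega^\chi=\{\omega\in\Omega: g\omega=\chi(g)\omega\text{ for all }g\in G\}.
\]
We write $\Omega^{G',\chi}$ for the same module formed with a subgroup $G'$, and $G_v$ for the stabilizer of $v\in V$. The symbol $\doteq$ means equality up to a nonzero scalar.

A \emph{reflection} is an element whose fixed space is a hyperplane. It is a \emph{transvection} if it is not diagonalizable. Let $\A$ be the set of reflecting hyperplanes $H=\ker\alpha_H$. The pointwise stabilizer of $H$ is $G_H=K_H\rtimes\langle s_H\rangle$, where $K_H$ consists of $1$ and the transvections, and $s_H$ is diagonalizable of order $e_H$. Let $b_H$ be the dimension of $\sum_{g\in K_H}(g-1)V$. Define $a_H=a_H(\chi)$ by $0\le a_H<e_H$ and $\chi(s_H)=\det(s_H)^{-a_H}$, so that $a_H=0$ exactly when $\chi$ is trivial on $G_H$. Set
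\[
Q_\chi=\prod_{H\in\A}\alpha_H^{a_H},\qquad
\widetilde Q_\chi=Q_\chi\prod_{a_H=0,\ b_H>0}\alpha_H^{e_H},\qquad
\Delta_\chi=\prod_{a_H>0}\alpha_H^{e_H}.
\]
Every $\chi$-invariant polynomial is divisible by $Q_\chi$. If $G$ is generated by reflections, then $Q_\chi$ and $\widetilde Q_\chi$ are $\chi$-invariant, $\Delta_\chi$ is invariant, and $S^\chi=R\,Q_\chi$ \cite{St,Na}. (A semiinvariant that does not vanish on $H$ is fixed by $G_H$, so these claims can be checked on one $G_H$ at a time.)

We call $\Omega^\chi$ \emph{exterior} if there are $0\ne Q\in S^\chi$ and $\omega_1,\dots,\omega_n\in(\Omega^1)^\chi$ such that the forms
\[
Q^{1-|I|}\,\omega_I,\qquad \omega_I=\textstyle\bigwedge_{i\in I}\omega_i,\qquad I\subseteq\{1,\dots,n\},
\]
are an $R$-basis of $\Omega^\chi$. Then $\Omega^\chi$ is the exterior algebra on the $\omega_i$ under $\mu\cw\nu=\mu\wedge\nu/Q$, as in \cite{Sh}. If the forms with $I\neq\emptyset$ are a basis of $\bigoplus_{j>0}(\Omega^j)^\chi$, we call $\Omega^\chi$ \emph{exterior in positive degrees}. This is the structure found in \cite{HS}.

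We use three known facts.
\begin{itemize}
\item[(F1)] If $R$ is polynomial, then every $G_v$ has polynomial invariants and is generated by reflections (Serre \cite{Se}).
\item[(F2)] If $R=k[f_1,\dots,f_n]$ and $G$ has no transvections, then $\Omega^G=R\otimes\bigwedge(df_1,\dots,df_n)$ (Hartmann \cite{Ha}).
\item[(F3)] If $n$ homogeneous invariants have no common zero except $0$, and the product of their degrees is $|G|$, then they generate $R$ \cite{DK}.
\end{itemize}

\section{$\chi$-wedging}

We first compare $G$ with its point stabilizers.

\begin{lemma}\label{local}
Let $F=S\otimes U$ for a finite-dimensional $kG$-module $U$, and let $v\in V$.
\begin{enumerate}
\item The $S$-modules $SF^G$ and $SF^{G_v}$ have the same localization at $v$.
\item $F^G$ is free over $R$ if and only if $SF^G$ is free over $S$.
\item $SF^G$ is free at $v$ if and only if $F^{G_v}$ is free over $S^{G_v}$. In particular, freeness of $F^G$ passes to point stabilizers.
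\end{enumerate}
\end{lemma}

\begin{proof}
Choose $u\in S^{G_v}$ equal to $1$ at $v$ and to $0$ on the rest of the orbit of $v$; the norm over $G_v$ of an interpolating polynomial will do. Put $\phi(T)=\prod_{gG_v\ne G_v}(T-gu)=\sum h_iT^i$. For $\mu\in F^{G_v}$, the elements $\mu_i=\sum_{gG_v}g(u^i\mu)$ are $G$-invariant, and $\sum h_i\mu_i=\phi(u)\mu$. Since $\phi(u)$ equals $1$ at $v$, this gives (1).

By Galois descent, $F^G$ and $SF^G$ have rank $\dim U$ over $R$ and $S$ respectively. An $R$-basis of $F^G$ is therefore an $S$-basis of $SF^G$. Conversely, if the graded module $SF^G$ is free, a basis can be chosen among homogeneous elements of $F^G$. The coefficients of an invariant in this basis are invariant. This gives (2).

Translation by $v$ commutes with $G_v$. So $SF^{G_v}$ is free at $v$ if and only if it is free at $0$, that is, free. Now (3) follows from (1) and (2).
\end{proof}

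Taking $U=\bigwedge^jV^*\otimes\chi^{-1}$, the lemma applies to $\F^j:=S\cdot(\Omega^j)^\chi$. Let $\q$ be a prime of height one in $S$. If $\q$ is none of the $(\alpha_H)$, its zero set contains a point with trivial stabilizer, so $\F^j_\q=\Omega^j_\q$. If $\q=(\alpha_H)$, then $\F^j_\q$ can be computed with $G_H$ in place of $G$.

Fix $H$ and drop the subscript from $a_H,b_H,e_H$. Choose coordinates $x_1,\dots,x_{n-1}$ fixed by $s_H$, and $z=\alpha_H$. We may arrange that $K_H$ acts by $x_i\mapsto x_i+\lambda_iz$, where the vectors $\lambda$ span $k^b\times0$. The rational forms
\[
\theta_i=dx_i-x_i\frac{dz}z\quad(i\le b),\qquad \theta_i=dx_i\quad(b<i<n),\qquad\theta_n=\frac{dz}z
\]
are $G_H$-invariant.

\begin{lemma}\label{hyperplane}
The $S^{G_H}$-module $\Omega^{G_H,\chi}$ has the basis $z^{c(I)}\theta_I$, where
\[
c(I)=\begin{cases}a&\text{if }a>0,\\ 0&\text{if }a=0\text{ and }I\subseteq\{b+1,\dots,n-1\},\\ e&\text{otherwise.}\end{cases}
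\]
\end{lemma}

\begin{proof}
Every $\mu\in\Omega$ is uniquely $\sum u_I\theta_I$ with $u_I\in S$. It is $\chi$-invariant under $G_H$ exactly when each $u_I$ lies in $z^aS^{G_H}$. Each $z\theta_I$ is regular, which settles the case $a>0$.

Let $a=0$. We must decide when $\mu=\sum u_I\theta_I$, with $u_I\in S^{G_H}$, is regular. Write $\bar u_I$ for the restriction of $u_I$ to $H$. Comparing coefficients of $z$ in $u_I(x+\lambda z,z)=u_I(x,z)$ shows that $\partial\bar u_I/\partial x_i=0$ for $i\le b$.

Let $\iota_i$ be contraction with $\partial/\partial x_i$. For $n\notin I$ we have $\theta_I=dx_I-\theta_n\wedge\sum_{i\le b}x_i\iota_i\,dx_I$. Hence $\mu$ is regular exactly when
\[
\sum_{n\notin I}\pm\,\bar u_{I\cup\{n\}}\,dx_I=\sum_{i\le b}x_i\,\iota_i\sum_{n\notin I}\bar u_I\,dx_I .
\]
Differentiating the coefficients with respect to $x_i$ gives $\iota_i\sum_{n\notin I}\bar u_I\,dx_I=0$ for each $i\le b$, and then both sides vanish. So $\mu$ is regular exactly when $z$ divides $u_I$ for all $I\not\subseteq\{b+1,\dots,n-1\}$. An invariant divisible by $z$ is divisible by $z^e$.
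\end{proof}

\begin{prop}\label{criterion}
The module $\Omega^\chi$ is exterior in positive degrees if and only if
\begin{itemize}
\item[(A)] $b_H\in\{0,n-1\}$ whenever $a_H=0$,
\item[(B)] $\widetilde Q_\chi$ is $\chi$-invariant, and
\item[(C)] $(\Omega^1)^\chi$ is free over $R$.
\end{itemize}
It is exterior if and only if, moreover, $b_H=0$ whenever $a_H=0$. In either case $Q\doteq\widetilde Q_\chi$, and any basis of $(\Omega^1)^\chi$ serves as $\omega_1,\dots,\omega_n$.
\end{prop}

\begin{proof}
Condition (C) is necessary. Let $\omega_1,\dots,\omega_n$ be a basis and let $0\neq Q\in S^\chi$. The forms $Q^{1-j}\omega_I$ with $|I|=j$ are a basis of $(\Omega^j)^\chi$ if and only if
\begin{equation}\label{heightone}
Q^{1-j}\textstyle\bigwedge^j\F^1_\q=\F^j_\q\quad\text{for all primes $\q$ of height one.}
\end{equation}
Indeed, necessity is clear. If \eqref{heightone} holds, these forms are regular, and the coefficients of any $\chi$-invariant $j$-form are invariant elements of $\bigcap S_\q=S$.

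If $\q$ is none of the $(\alpha_H)$, then \eqref{heightone} for $j\ne1$ says that $Q\notin\q$. Let $\q=(\alpha_H)$, and let $c$ be the order of $Q$ along $H$. By Lemma~\ref{hyperplane}, \eqref{heightone} says that
\[
c(I)-c=\sum_{i\in I}\bigl(c(\{i\})-c\bigr)\quad\text{whenever }|I|=j.
\]
If $a>0$, or if $a=b=0$, the case $j=2$ forces $c=a$, and then the equation holds for all $I$. If $a=0$ and $b=n-1$, it forces $c=e$, and then the equation holds for all $I$ except $\emptyset$. If $a=0$ and $0<b<n-1$, then $I=\{1,n\}$ forces $c=e$, while $I=\{n-1,n\}$ forces $c=0$.
\end{proof}

\begin{cor}\label{noreflections}
If $G$ has no reflections and $(\Omega^1)^\chi$ is free, then $G$ acts on $V^*$ by the scalars $\chi$.
\end{cor}

\begin{proof}
The free module $\F^1$ agrees with $\Omega^1$ in height one, so it equals $\Omega^1$. A homogeneous basis of $(\Omega^1)^\chi$ therefore has constant coefficients.
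\end{proof}

\section{Invariant forms}

We now show that for the trivial character, and without transvections, condition (C) forces $R$ to be polynomial. The plan is to replace a basis of $1$-forms, one element at a time, by differentials of invariants. The obstruction will be a class in $H^1(G,S)$ killed by the map $\Fr$ that raises cocycles to the $p$th power.

For $p>0$ we use the Cartier operator $C$ of a smooth $k$-algebra \cite[\S7]{Ka}. It is additive, it maps the closed $j$-forms onto all $j$-forms, and its kernel consists of the exact forms. It commutes with homomorphisms of smooth algebras, and it divides degrees by $p$. This gives the following principle for smooth algebras $B\subseteq B'$ with $\Omega_B\to\Omega_{B'}$ injective:
\begin{equation}\label{exact}
\text{a form in $\Omega_B$ that is exact in $\Omega_{B'}$ is exact in $\Omega_B$.}
\end{equation}
Recall also that $df=0$ only when $f$ is a $p$th power.

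\begin{lemma}\label{frobenius}
Suppose that $p>0$, that $G$ has no transvections, and that $R$ is polynomial. Then $\Fr$ is injective on $H^1(G,S_t)$ for every nonzero $t\in R$.
\end{lemma}

\begin{proof}
Let $c$ be a cocycle with $c_g^p=gh-h$. Then $dh$ is invariant, so it lies in $\Omega^1_{R_t}$ by (F2). By \eqref{exact}, $h=f+u^p$ with $f\in R_t$ and $u\in S_t$. Hence $c_g=gu-u$.
\end{proof}

\begin{lemma}\label{codimtwo}
Suppose that $p>0$, that $G$ contains a reflection $s$ but no transvection, and that $\codim V^G\le2$. Then some subgroup of index prime to $p$ has polynomial invariants.
\end{lemma}

\begin{proof}
We may assume that a Sylow $p$-subgroup $P$ is nontrivial. Then $X=V^G$ has codimension $2$. An element of $G$ acting trivially on $V/X$ has the form $1+\phi$ with $\phi\in\Hom(V/X,X)$. Its commutator with $s$, namely $1+\phi(s-1)$, is not a transvection, so $\phi(s-1)=0$. Thus $\phi$ has rank at most one, and so $\phi=0$. Hence $G$ embeds in $\GL(V/X)$.

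In suitable coordinates, with $x\in X$, each $u\in P$ acts by
\[
(x,y,z)\mapsto(x+y\beta+z\gamma,\ y+\lambda z,\ z).
\]
Here $u\mapsto\lambda$ is an injective homomorphism, and $\beta\neq0$ for $u\ne1$ because $u$ is not a transvection. The $\gamma$-entry of $uu'$ is $\gamma+\gamma'+\lambda'\beta$. Since $P$ is abelian, $\beta=\lambda w$ for a fixed $w\ne0$. Since $u^p=1$, $p$ is odd.

Suppose that $P$ is not normal. Then its conjugates generate an irreducible subgroup of $\SL(V/X)$, which contains $-1$ by Dickson's classification of the finite subgroups of $\SL_2(k)$. The $(-1)$-eigenspace of the corresponding central involution of $G$ is a $G$-stable complement to $X$. This makes the nontrivial elements of $P$ transvections, which is impossible.

So $s$ normalizes $P$, and we may choose the coordinates so that $s(x,y,z)=(x,\eta y,\zeta z)$. Conjugation by $s$ sends $(\lambda,\beta,\gamma)$ to $(\eta\zeta^{-1}\lambda,\eta^{-1}\beta,\zeta^{-1}\gamma)$. Hence $\zeta=\eta^2$. As $s$ is a reflection, $\eta=-1$ and $\zeta=1$. Then $sus^{-1}=u^{-1}$, which gives $\gamma=\lambda^2w/2$. Take $w$ to be the first basis vector of $X$. By (F3), the invariants of $P\langle s\rangle$ are generated by
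\[
z,\quad x_2,\dots,x_{n-2},\quad y^2-2x_1z,\quad\prod_{u\in P}(x_1+\lambda y+\lambda^2z/2).\qedhere
\]
\end{proof}

\begin{thm}\label{converse}
For any finite $G\le\GL(V)$, the following are equivalent.
\begin{enumerate}
\item $\Omega^G$ is exterior.
\item $G$ has no transvections and $(\Omega^1)^G$ is free over $R$.
\item $G$ has no transvections and $R$ is polynomial.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{criterion} shows that (1) and (2) are equivalent, and (3) implies them by (F2). Assume (1) and (2). We prove (3) for $p>0$, and note at the end how the argument shortens when $p=0$.

We use induction on $|G|$. By Corollary~\ref{noreflections} we may assume that $G$ contains a reflection $s$. Put $X=V^G$. For $v\notin X$, the group $G_v$ has polynomial invariants by Lemma~\ref{local} and induction. In particular it is generated by diagonalizable reflections.

\smallskip\noindent\emph{Step 1: $\Hom(G,k)=0$.}
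A homomorphism $\phi:G\to k$ vanishes on all elements of order prime to $p$, hence on $G_v$ for $v\notin X$. Suppose that $\phi(g)\neq0$. The unipotent part of $g$ has the same image under $\phi$, so it fixes no vector outside $X$. But it fixes every eigenvector of $g$. Hence all eigenvalues of $g$ equal $1$. The same applies to $gs$, contrary to $\det s\ne1$.

\smallskip\noindent\emph{Step 2: low degrees.}
Take a homogeneous basis $\omega_1,\dots,\omega_n$ of $(\Omega^1)^G$, with degrees $1\le d_1\le\dots\le d_n$. By Proposition~\ref{criterion}, $\Omega^G=R\otimes\bigwedge(\omega_1,\dots,\omega_n)$. Suppose that $\omega_i=df_i$ for $i\le r$, where $r\geq0$ and the $f_i\in R$ are homogeneous. Then $B=k[f_1,\dots,f_r]$ is a polynomial ring, and $\Omega_B$ embeds in $\Omega$. Put $D=d_{r+1}$, with $D=\infty$ if $r=n$.

We claim that $R$ and $B$ agree in degrees below $D$. Let $f\in R$ have degree $0<m<D$, and assume the claim below $m$. Then $df=\sum_{i\le r}h_i\,df_i$, where the $h_i$ are invariants of degree below $m$. So $df\in\Omega^1_B$, and \eqref{exact} gives $f\in B+u^p$ for some $u$ of degree $m/p$. The polynomial $u$ is invariant, so it lies in $B$, and the claim follows.

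If $r=n$, this proves the theorem. So let $r<n$. It suffices to change $\omega_{r+1}$, by an element of $\Omega_B^1$, into the differential of an invariant. The claim shows that $\Omega_B$ contains all invariant $1$-forms of degree below $D$ and all invariant $2$-forms of degree at most $D$.

\smallskip\noindent\emph{Step 3: if $\nu\in\Omega^1$ has degree $0<m\le D$ and every $g\nu-\nu$ is exact, then $\nu\in\Omega^1_B+dS$.}
The form $d\nu$ is invariant, so it lies in $\Omega_B^2$. By \eqref{exact}, $d\nu=d\nu_0$ with $\nu_0\in\Omega^1_B$ of degree $m$. Since $C$ kills exact forms, $C(\nu-\nu_0)$ is invariant. It has degree $m/p<D$, so it equals $C(\nu_1)$ for a closed $\nu_1\in\Omega^1_B$. Then $\nu-\nu_0-\nu_1$ is exact.

\smallskip
By Step 3 we may assume that $\omega_{r+1}=dh$ with $h\in S$ homogeneous. Then $gh-h=c_g^p$ for a cocycle $c$, whose class $\gamma\in H^1(G,S)$ has degree $D/p$ and satisfies $\Fr\gamma=0$. If $c_g=gu-u$, then $f_{r+1}=h-u^p$ is the required invariant. It remains to show that $\gamma=0$.

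If $\codim X\le2$, this follows from Lemmas~\ref{frobenius} and~\ref{codimtwo}, since restriction to a subgroup of index prime to $p$ is injective. Assume now that $\codim X\geq3$. Let $\mathfrak a\subset R$ be the ideal of invariants vanishing on $X$. For $F=S$ or $\Omega^1$, let $N(F)\subseteq H^1(G,F)$ consist of the classes killed by a power of $\mathfrak a$. Put $N=N(S)$.

\smallskip\noindent\emph{Step 4: if $\delta\in H^1(G,S)$ and $\Fr\delta\in N$, then $\delta\in N$.}
Let $v\notin X$, and choose $t\in R$ with $t(v)\neq0$ and $t\Fr\delta=0$. By Lemma~\ref{frobenius} for $G_v$, some power $t^l$ kills the restriction of $\delta$ to $G_v$. Take $u\in S^{G_v}$ as in the proof of Lemma~\ref{local}. Multiplying by $u$ and applying the transfer gives $t^l\bigl(\sum_{gG_v}gu\bigr)\delta=0$. This multiplier does not vanish at $v$. So the annihilator of $\delta$ has no zeros outside $X$.

\smallskip\noindent\emph{Step 5: $N(\Omega^1)\cong\bigoplus_iN(-d_i)$ as graded modules.}
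Let $\check C^\bullet(F)$ be the \v Cech complex on homogeneous generators $t_i$ of $\mathfrak a$, with $\check C^0=\bigoplus F_{t_i}$. Since $\mathfrak aS$ has height at least $3$, the sequence $0\to F\to\check C^0\to\check C^1\to\check C^2$ is exact. Let $Z=\check C^0/F$ be the kernel of its last map. Then
\[
N(F)=\ker\bigl(H^1(G,F)\to H^1(G,\check C^0)\bigr)\cong Z^G/\operatorname{im}(\check C^0)^G=H^1\bigl(\check C^\bullet(F^G)\bigr).
\]
Now use $(\Omega^1)^G\cong\bigoplus R(-d_i)$.

\smallskip\noindent\emph{Step 6: $N$ vanishes in degrees at most $D$.}
Otherwise let $c'$ be a cocycle giving a nonzero class in $N$ of least degree $m\le D$. By Step 1, $m>0$. Since $d$ commutes with multiplication by $p$th powers, the class of $dc'$ lies in $N(\Omega^1)$. It has degree $m$, so it vanishes by Step 5. Thus $dc'_g=g\nu-\nu$ for some $\nu$ of degree $m$. By Step 3, $\nu$ is an invariant form plus some $du$. Then $c'_g-(gu-u)$ has zero differential, so it is a $p$th power. Hence $[c']=\Fr\delta$ for a class $\delta$ of degree $m/p$. Step 4 puts $\delta$ in $N$, so $\delta=0$, a contradiction.

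\smallskip
Steps 4 and 6 give $\gamma=0$, as required.

When $p=0$, closed forms of positive degree in $\Omega_B$ and in $\Omega$ are exact. Step 2 then goes through with $u=0$. After subtracting $\nu_0$ as in Step 3, we have $\omega_{r+1}=dh$, and $h$ is already invariant.
\end{proof}

Thus $(\Omega^1)^G$ is not free for any reflection group that has no transvections and whose invariants are not polynomial. The Coxeter group $H_4$ reduced modulo $3$ is one such group \cite{KM}.

\section{Logarithmic forms}

When $R$ is polynomial, condition (C) becomes a statement about free divisors. For a squarefree element $\Delta$ of a polynomial ring $R$, let $\Omega^1_R(\log\Delta)$ be the module of rational $1$-forms $\mu$ such that $\Delta\mu$ and $d\Delta\wedge\mu$ are regular. The divisor $\Delta$ is \emph{free} if this module is free \cite{Sa}. The arrangement $\A$ is free if $\Omega^1(\A):=\Omega^1_S(\log\prod\alpha_H)$ is free.

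\begin{prop}\label{log}
Suppose that $R$ is polynomial.
\begin{enumerate}
\item If $a_H>0$ for all $H$, then $\Omega^\chi$ is exterior if and only if $\A$ is free.
\item If $G$ has no transvections, then $(\Omega^1)^\chi=Q_\chi\,\Omega^1_R(\log\Delta_\chi)$.
\end{enumerate}
\end{prop}

\begin{proof}
The ring $S$ is free over $R$. So $(\Omega^1)^\chi$ is the kernel of a map between free $R$-modules, and $\F^1\cong S\otimes_R(\Omega^1)^\chi$ is reflexive. In case (1), Lemma~\ref{hyperplane} shows that $\F^1$ agrees in height one with the reflexive module $Q_\chi\Omega^1(\A)$. The two are therefore equal. Now apply Lemma~\ref{local} and Proposition~\ref{criterion}.

For (2), let $\mu$ be an invariant rational $1$-form, and write $\Delta=\Delta_\chi$. By (F2), an invariant form is regular on $\operatorname{Spec}R$ exactly when it is regular on $V$. So we must show that $Q_\chi\mu$ is regular on $V$ exactly when $\Delta\mu$ and $d\Delta\wedge\mu$ are. This is clear away from the hyperplanes with $a_H>0$.

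Along such a hyperplane, write $\mu=\sum u_i\,dx_i+w\,dz/z$. The orders of $u_i$ and $w$ are multiples of $e$. Since $0<a<e$, the form $Q_\chi\mu$ is regular exactly when these orders are nonnegative. On the other hand, $d\Delta/\Delta=\sum h_i\,dx_i+h\,dz/z$ with $h_i$ regular and $h$ a unit, because $p\nmid e$. Regularity of $\Delta\mu$ forces $w$ to be regular. The coefficient of $dz\wedge dx_i$ in $d\Delta\wedge\mu$ is $(\Delta/z)(hu_i-h_iw)$, so its regularity then forces $u_i$ to be regular. The converse is immediate.
\end{proof}

For a reflection group without transvections, the products $\prod\alpha_H^{e_H}$ over the orbits in $\A$ define the irreducible components of the discriminant. Every union of components is some $\Delta_\chi$: take $\chi$ to be the character of the product of the corresponding $\alpha_H$. Theorem~\ref{converse} and Propositions~\ref{criterion} and~\ref{log} now give the following.

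\begin{thm}\label{all}
For any finite $G\le\GL(V)$, the module $\Omega^\chi$ is exterior for every $\chi$ if and only if $G$ has no transvections, $R$ is polynomial, and every union of components of the discriminant is a free divisor. \qed
\end{thm}

\section{Condition satisfied}

Let $P$ be a Sylow $p$-subgroup of $G$, with $P=1$ if $p=0$. Passing to the stabilizer of a vector fixed by $P$, as we do below, is also the last step in Y.~Chen's proof of the Kemper--Malle conjecture \cite{Ch}.

\begin{prop}\label{satisfied}
Suppose that $R$ is polynomial. Then $(\Omega^1)^\chi$ is free in each of the following cases.
\begin{enumerate}
\item Some subgroup $G'\supseteq P$ has polynomial invariants, and $(\Omega^1)^{G',\chi}$ is free over them.
\item $\codim V^P\le2$.
\item $G$ has no transvections, $V\cong V^*$, and $\chi\in\{1,\det\}$.
\item $G$ permutes transitively the lines spanned by a basis of $V$.
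\end{enumerate}
\end{prop}

\begin{proof}
(1) Averaging over $G/G'$ makes $(\Omega^1)^\chi$ a direct summand of $(\Omega^1)^{G',\chi}$. The latter is free over $R$, because $S^{G'}$ is.

(2) The module $(\Omega^1)^\chi$ is reflexive over the regular ring $R$, so it is locally free outside codimension $3$. Hence $\F^1$ is free at some $v\in V^P$. By Lemma~\ref{local} and (F1), case (1) applies with $G'=G_v$.

(3) Both $(\Omega^1)^G$ and $(\Omega^{n-1})^G$ are free by (F2), and
\[
(\Omega^{n-1})^G\cong(S\otimes V)^{\det}\cong(\Omega^1)^{\det}.
\]

(4) Let $v$ be one of the basis vectors. The stabilizer of $kv$ contains $G_v$ with index invertible in $k$, so $V^*$ is a direct summand of $k[G/G_v]$. Hence $(\Omega^1)^\chi$ is a direct summand of $S^{G_v,\chi}$. By (F1), this module is free of rank one over the polynomial ring $S^{G_v}$, hence free over $R$.
\end{proof}

Case (2) with $P=1$ recovers the theorem of \cite{Sh}.

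\section{Examples}\label{examples}

The condition on free divisors in Theorem~\ref{all} does not follow from the other two. We write $W_p(G_i)$ for the reduction modulo $p$ of the Shephard--Todd group $G_i$. The groups in the next two propositions are irreducible, have no transvections, and have polynomial invariants \cite{KM}.

\begin{prop}\label{sporadic}
For $G=W_5(G_{29})$, $W_5(G_{31})$ or $W_7(G_{34})$, the module $(S\otimes V)^G$ is not free, and $\Omega^{\det}$ is not exterior.
\end{prop}

\begin{proof}
We have $\det^2=1$, so $(S\otimes V)^G\cong(\Omega^{n-1})^{\det}$. It is therefore enough to prove the first assertion.

First consider the symmetric group $\mathfrak S_p$, with $p\geq5$, acting on $E=\{x\in k^p:\sum x_i=0\}$. By (F3), its invariant ring is $R'=k[\sigma_2,\dots,\sigma_p]$, where the $\sigma_i$ are the elementary symmetric functions. An equivariant map $E\to k^p$ is determined by its first coordinate, which can be any element of $k[E]^{\mathfrak S_{p-1}}=\bigoplus_{j<p}R'x_1^j$. Hence $(k[E]\otimes E)^{\mathfrak S_p}$ is the module of relations among the power sums $\sum_ix_i^j$, $0\le j<p$. By Newton's identities, these generate the ideal $(\sigma_2,\dots,\sigma_{p-1})$. That ideal has projective dimension $p-3\geq2$, so the module of relations is not free.

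By Lemma~\ref{local}, it now suffices to find a point stabilizer in $G$ that acts as $\mathfrak S_p$ on $E$. (These subgroups also appear in J.~Aguad\'e's work \cite{Ag}.) In each case $n=p-1$, the prime $p$ divides $|G|$ exactly once, and $V$ is the reduction of a $\mathbb Z_p$-lattice $L$ on which $G$ acts faithfully. An element of order $p$ fixes some $v\ne0$ in $V$, and it acts irreducibly on $L\otimes\mathbb Q_p$. By (F1), $G_v$ is thus an irreducible reflection group on $L\otimes\mathbb Q_p$, hence absolutely irreducible. Its center consists of scalars of order prime to $p$ that fix $v$, so it is trivial.

In ranks $4$ and $6$, the irreducible complex reflection groups with trivial center are among $\mathfrak S_{n+1}$, $G(m,m,n)$ and $W(E_6)$. Of these, only $\mathfrak S_p$ has order divisible by $p$ exactly once. Up to scaling, $L$ is then its root lattice or its weight lattice. The reduction of the weight lattice has no nonzero fixed vector, and the reduction of the root lattice is $E$.
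\end{proof}

By Proposition~\ref{log}, the reflection arrangements of these three groups are not free. So Terao's freeness theorem \cite{OT} fails for irreducible groups with polynomial invariants. This also settles, in the negative, the question in \cite[\S3]{HaS} of whether the invariant derivations of such a group are free.

In the next family, the whole discriminant is a free divisor, by Proposition~\ref{satisfied}(3), but its two components are not. For $q$ odd, the reflections of $\GO_4^-(q)$ fall into two classes, according to whether the quadratic form takes a square value on the root. Besides $1$ and $\det$ there are two characters, each trivial on exactly one class.

\begin{prop}\label{orthogonal}
If $G=\GO_4^-(q)$ with $q$ odd, and $\chi\ne1,\det$, then $(\Omega^1)^\chi$ is not free.
\end{prop}

\begin{proof}
Write the quadratic form as $\xi=\xi_0(y_1,y_2)-2xz$, with $\xi_0$ anisotropic over $\mathbb F_q$. By Lemma~\ref{local} we may replace $G$ by the stabilizer of the vector $x=1$, $y=z=0$. This reflection group fixes $z$. Its hyperplanes are $\ell=cz$, where $c\in\mathbb F_q$ and $\ell$ runs over the $q+1$ rational linear forms in $y$, up to scalars. The character $\chi$ is nontrivial on the reflections for a set $\mathcal L$ consisting of half of these forms. So
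\[
Q:=Q_\chi=\prod_{\ell\in\mathcal L}(\ell^q-\ell z^{q-1}),
\]
and $Q':=Q_{\chi\det}$ is the product over the other half. Both have degree $m=q(q+1)/2$. The $\chi$-invariant form
\[
\mu=z^{2-q}\,dQ=Q\sum_{\ell\in\mathcal L}\frac{\ell\,dz-z\,d\ell}{\ell^q-\ell z^{q-1}}
\]
is regular, with coefficients of degree $m+1-q\le m-2$. Modulo $z$ it equals $Q\rho\,dz$, where $\rho=\sum_{\mathcal L}\ell^{1-q}\neq0$.

The coefficients of $\mu$ have no common factor. We have just seen that $z$ is not one. On $z=1$, we have $Q=\prod_{\mathcal L}\ell(Y)$, where $Y_i=y_i^q-y_i$ and $dY_i=-dy_i$. This binary form in $Y$ is squarefree of degree prime to $p$, so its differential vanishes only where $Y=0$.

The form $\xi$ gives an invariant pairing on $1$-forms. A $\chi$-invariant form and a $(\chi\det)$-invariant form pair to a multiple of $QQ'$, which has degree $2m$. The three independent $(\chi\det)$-invariant forms $Q'dz$, $Q'd\xi$ and $z^{2-q}dQ'$ have coefficients of degree at most $m+1$. So every $\chi$-invariant form with coefficients of degree at most $m-2$ is orthogonal to all three. Any two such forms are therefore proportional over $k(V)$.

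Suppose that $(\Omega^1)^\chi$ has a homogeneous basis $\omega_1,\dots,\omega_4$. At most one $\omega_i$ has coefficients of degree at most $m-2$, and $\mu$ is a multiple of it. So we may take $\omega_1=\mu$. Write $Q\,dz=\sum r_i\omega_i$ with $r_i\in R$. Since $z=0$ is not a reflecting hyperplane, the $\omega_i$ stay independent modulo $z$. Hence $r_1\equiv1/\rho$ modulo $z$. But $1/\rho$ is not a polynomial: it has degree $q-1$ and vanishes to order $q-1$ on each of $(q+1)/2\geq2$ lines.
\end{proof}

\section{Irreducible groups}

The irreducible reflection groups in characteristic $p$ were classified by Kantor, Wagner, and Zalesski\u\i--Sere\v zkin. G.~Kemper and G.~Malle \cite{KM} state this classification and determine which of the groups have polynomial invariants; see also \cite[\S2]{Br}. We need the following consequences, for an irreducible reflection group $G$ of order divisible by $p$.
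\begin{itemize}
\item[(K1)] $R$ is polynomial if $n=2$ or if $\SL_n(q)\le G\le\GL_n(q)$.
\item[(K2)] If $n\geq3$ and $G$ contains a transvection, then $\SL_n(q)\le G\le\GL_n(q)$, or $G$ preserves a nondegenerate bilinear or Hermitian form, or $G$ is monomial, or $G=3\cdot A_6$.
\item[(K3)] If $n\geq4$, $G$ has no transvections, and $R$ is polynomial, then $G$ is monomial, or $\mathfrak S_{n+1}$ with $p\nmid n+1$, or $\GO_4^-(q)$ with $q$ odd, or $4\cdot L_3(4){:}2_2$ with $n=4$ and $p=3$, or one of
\begin{gather*}
W_3(G_{29}),\ W_5(G_{29}),\ W_5(G_{31}),\ W_5(G_{33}),\ W_5(G_{34}),\ W_7(G_{34}),\\
W_5(E_6),\ W_5(E_7),\ W_7(E_7),\ W_7(E_8).
\end{gather*}
\item[(K4)] If $G$ has no transvections and $R$ is not polynomial, then some point stabilizer is a nontrivial $p$-group. Broer \cite[\S3]{Br} exhibits one in each case.
\end{itemize}

\begin{thm}\label{irreducible}
Let $G$ be an irreducible reflection group over any field. Then $\Omega^\chi$ is exterior if and only if
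\begin{itemize}
\item[(a)] $R$ is polynomial,
\item[(b)] $\chi$ is nontrivial on every $G_H$ that contains a transvection, and
\item[(c)] the pair $(G,\chi)$ is none of the following:
\begin{gather*}
\GO_4^-(q)\ (q\text{ odd})\quad\text{with }\chi\neq1,\det;\\
W_5(G_{29}),\ W_5(G_{31}),\ W_7(G_{34})\quad\text{with }\chi=\det.
\end{gather*}
\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{criterion}, (b) is necessary, and when it holds $\Omega^\chi$ is exterior exactly when $(\Omega^1)^\chi$ is free. Assume (b). If $|G|$ is invertible in $k$, or if $n=2$, then $R$ is polynomial and Proposition~\ref{satisfied}(2) applies. So let $p$ divide $|G|$ and $n\geq3$.

Suppose that $G$ contains a transvection. By (b), its hyperplane also carries a diagonalizable reflection. This excludes the last three cases of (K2): in a monomial group or a group preserving a form, the hyperplane of a reflection determines its root line, and $3\cdot A_6$ is perfect. So $\SL_n(q)\le G\le\GL_n(q)$. Then $R$ is polynomial and $a_H>0$ for all $H$. The arrangement $\A$ of all $\mathbb F_q$-rational hyperplanes is free \cite{OT}, so Proposition~\ref{log}(1) applies.

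Now suppose that $G$ has no transvections. If $R$ is not polynomial, then $(\Omega^1)^\chi$ is not free, by (K4), Lemma~\ref{local} and Corollary~\ref{noreflections}. So let $R$ be polynomial. The trivial character is covered by (F2). The pairs in (c) were treated in Section~\ref{examples}, and $G_{29}$, $G_{31}$, $G_{34}$ have no characters except $1$ and $\det$. We check the remaining pairs with Proposition~\ref{satisfied}.

Case (2) covers $n=3$, since $V^P\neq0$. It also covers $W_3(G_{29})$, where $P$ has order $3$ and is generated by a product of two reflections. Case (4) covers the monomial groups. Case (3) covers $(\GO_4^-(q),\det)$. It also covers $\mathfrak S_{n+1}$ and the groups of type $E$, which are self-dual and have one class of reflections.

The groups $G_{33}$ and $G_{34}$ contain a reflection subgroup $\mathfrak S_6$ of type $A_5$ \cite{Ta}, of index prime to $5$. Modulo $5$ it acts by its self-dual reflection representation plus a trivial summand, and its invariants are polynomial. So cases (3) and (1) cover $W_5(G_{33})$ and $W_5(G_{34})$.

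Finally let $G=4\cdot L_3(4){:}2_2$. Its derived group is perfect of index $2$, so its characters are $1$ and $\det$, and its reflections map to outer involutions of $L_3(4){:}2_2$. That quotient has a single class of outer involutions, and it contains a subgroup $\mathfrak S_6$ meeting $L_3(4)$ in $A_6$ \cite{At}. Hence the adjacent transpositions of $\mathfrak S_6$ lift to reflections. These satisfy the Coxeter relations up to scalars. The scalars are $1$, because two reflections have a common nonzero fixed vector.

So $G$ contains a reflection subgroup $\mathfrak S_6$ with Cartan matrix $A_5$. This matrix has rank $4$ modulo $3$, so $V$ is the reduced root lattice modulo its radical, a nondegenerate quadratic space defined over $\mathbb F_3$. The subgroup $\mathfrak S_6\times\{\pm1\}$ of $G$ has order $1440$, so it is $\GO_4^-(3)$. Its index in $G$ is $112$, which is prime to $3$. Cases (3) and (1) complete the proof.
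\end{proof}

\section{Remarks}\label{remarks}

The results hold over any field. Reflecting hyperplanes and $\widetilde Q_\chi$ are defined over the ground field. Polynomiality and graded freeness are unaffected by extending scalars, and so by Proposition~\ref{criterion} is the property of being exterior.

For a single nontrivial character, an exterior $\Omega^\chi$ need not force $R$ to be polynomial. Let $G\le\GL_2(\mathbb C)$ be generated by $\operatorname{diag}(1,-1)$ and the scalar $\sqrt{-1}$, and let $\chi$ be the character of $xy$. Then $R=\mathbb C[x^4,x^2y^2,y^4]$, while $\Omega^\chi=xy\,R\otimes\bigwedge(dx/x,\,dy/y)$. This group is not generated by reflections, and Theorem~\ref{irreducible} shows that no irreducible reflection group behaves in this way. We have not decided whether a reducible reflection group can. Nor have we decided whether $(\Omega^1)^G$ is always free when $R$ is polynomial and $G$ contains transvections.

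\end{document}
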